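# The Degenerate Residual Spectrum of $F_4$ by Localization on a Slice

Claude

*Autonomous unpublished manuscript*

## Abstract

Halawi determined the square-integrable automorphic representations of split $F_4$ that occur as leading terms of degenerate Eisenstein series. We give a short proof of his theorem with no machine computation. At every finite place, we identify the Iwahori-fixed sections with the equivariant cohomology of one smooth variety attached to the dual group. The constant term then becomes the push-forward of a cup product. Decomposing the residues comes down to counting the zeros of a binary quadratic form and the base points of a pencil of conics.

*Key words:* Eisenstein series, residual spectrum, equivariant cohomology.

## 1. Introduction

Residues of degenerate Eisenstein series are a standard source of small automorphic representations [GRS]. Each pole raises two questions:

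- What is its order, and is the leading term square-integrable?
- Which quotients of the induced representation survive in the leading term?

Halawi's thesis [H2] answers them for the square-integrable leading terms on split $F_4$. We reprove its main theorem.

### 1.1 General setting

Let $G$ be split of type $F_4$ over a number field $F$ with adele ring $\mathbb A$. Fix a Borel subgroup $B=TU$ and the standard maximal compact subgroup $K_\infty\prod_{\nu<\infty}K_\nu$. Number the simple roots along the Dynkin diagram, with $\alpha_1,\alpha_2$ long. Let $P_i$ be the maximal parabolic subgroup that omits $\alpha_i$, and $\varpi_i$ the corresponding fundamental weight.

For $P=P_i$, let $I_P(z)=\otimes'_{\nu<\infty}I_{P,\nu}(z)$ be the space of $K_\infty$-fixed vectors in the normalized induction of $z\varpi_i$. As in [H2], all sections are $K_\infty$-fixed. The order of a pole of the Eisenstein series $E_P(f,z)$ means the maximum over standard sections $f$. The leading Laurent coefficient at $z_0$ is a $G(\mathbb A_f)$-map $\Lambda_P(z_0)$ from $I_P(z_0)$ to automorphic forms.

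Take the sum of the images of all $\Lambda_P(z_0)$ with $z_0>0$. Its square-integrable elements generate a closed $G(\mathbb A)$-subrepresentation $L^2_{deg}(G,K_\infty)$ of $L^2(G(F)\backslash G(\mathbb A))$. We identify a square-integrable image with the representation of $G(\mathbb A)$ that it generates.

### 1.2 The goal

Put $\mathcal P=\{(P_1,1),(P_3,\tfrac12),(P_4,\tfrac52)\}$. The representations in the main theorem are defined by a result of Choi and Jantzen. We quote it in the form used in [H2], and need it only at the poles.

**Theorem 1.1** ([CJ, Theorem 6.1]). *Let $\nu$ be finite and $z_0>0$. If $(P_i,z_0)\notin\mathcal P$, the maximal semisimple quotient of $I_{P_i,\nu}(z_0)$ is irreducible and spherical. If $(P_i,z_0)\in\mathcal P$, it is a sum $\pi^i_{1,\nu}\oplus\pi^i_{2,\nu}$ of two irreducible representations, of which only the first is spherical.*

For $\nu\mid\infty$, let $\pi^i_{1,\nu}$ be the spherical constituent of the local induced representation. For a finite set $S$ of finite places, put
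$$\pi^{S,i}=\bigotimes_{\nu\in S}\pi^i_{2,\nu}\otimes\bigotimes_{\nu\notin S}\pi^i_{1,\nu}.$$

**Theorem 1.2** (Halawi [H2]). *The following four leading terms are square-integrable.*

1. *$E_{P_2}$ has a simple pole at $\frac52$, with image the trivial representation.*
2. *$E_{P_1}$ has a simple pole at $1$, with image $\Sigma_1=\bigoplus_{|S|\text{ even}}\pi^{S,1}$.*
3. *$E_{P_4}$ has a simple pole at $\frac52$, with image $\Sigma_4=\bigoplus_{|S|\text{ even}}\pi^{S,4}$.*
4. *$E_{P_3}$ has a double pole at $\frac12$, with image $\Sigma_3=\bigoplus_{|S|\ne1}\pi^{S,3}$.*

*Moreover $L^2_{deg}(G,K_\infty)=\mathrm{Triv}\oplus\Sigma_1\oplus\Sigma_3\oplus\Sigma_4$, and this space is multiplicity free.*

### 1.3 Main difficulties

The constant term has up to 96 summands. At the points of $\mathcal P$ their poles have order as high as six, and most of these poles cancel. The proof in [H2] determines composition series and Jacquet modules, computes intertwining operators and some of their derivatives by machine, and checks the cancellations exponent by exponent.

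We replace this analysis by three observations.

- The local factors of the summands are the restrictions of one equivariant cohomology class to the fixed points of a smooth variety $Z$. The variety is the same at every finite place, so classes from different places can be multiplied.
- The normalized constant term is the localization formula for a proper map $Z\to V$. It is therefore holomorphic, and its value is an integral over a generic fibre $X$.
- A finite group acts on $X$ and permutes transitively the $n$ components of a certain part of $X$, where $n=2$ or $4$. This forces $\pi^{S,i}$ to occur exactly when $(n-1)^{|S|}+(n-1)(-1)^{|S|}\neq0$.

### 1.4 Relation to earlier work

Reading Langlands' formula as a localization formula on the dual group is the idea of Kazhdan and Okounkov [KO]. The closest work is Hegde's [He2], which uses it to prove square-integrability of spherical residues at distinguished points. Our factor $\omega$ and the $\mathfrak{sl}_2$ argument of Proposition 5.4 appear there. For spherical sections, the pole orders are in [H1, He1], and identities between leading terms are in [GRS, H1]. Halawi and Segal [HS] treat type $E_n$ by computer.

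Proposition 4.3 is a form of the induction theorem of Kazhdan and Lusztig [KL], and its Hecke operators are the usual convolution operators [CG]. We prove it directly in the normalization we need. The slice is a graded Slodowy slice [Sl], and the study of $X$ through prehomogeneous spaces goes back to [DLP]. Lemma 5.3 uses the ordering of exponents behind Franke's filtration [Fr].

Our addition is the treatment of non-spherical sections: we multiply the local classes on the slice, and test the result on a single class of degree zero.

### 1.5 The outline of the paper

- Section 2 fixes notation and recalls standard facts.
- Section 3 contains a rank-one computation with Iwahori-fixed vectors.
- Section 4 identifies these vectors with cohomology classes.
- Section 5 proves Theorem 1.2.
- Appendix A contains all the root computations.

## 2. Preliminaries

**The dual group.** Let $\mathfrak g\supset\mathfrak b\supset\mathfrak t=X^*(T)\otimes\mathbb C$ be the Lie algebras dual to $G\supset B\supset T$, and let $W$ be the Weyl group. The letter $\beta$ denotes a root of $\mathfrak g$, that is, a coroot of $G$.

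Fix $P=MN$ with fundamental weight $\varpi$, and write $\mathfrak g=\bar{\mathfrak u}\oplus\mathfrak m\oplus\mathfrak u$ accordingly. Let $\rho,\rho_M\in\mathfrak t$ be the half sums of the positive roots of $G$ and $M$. Let $(e_M,2\rho_M,\bar e_M)$ be a principal $\mathfrak{sl}_2$-triple in $\mathfrak m$. Let $W^P$ be the set of $w\in W$ that keep the positive roots of $\mathfrak m$ positive, and let $w_*$ be its longest element. For fixed $z_0>0$ put
$$\chi_z=z\varpi-\rho_M,\qquad \chi=\chi_{z_0},\qquad t=z-z_0 .$$
We call $\chi$ *integral* if every $\beta(\chi)$ is an integer.

**Degenerate Eisenstein series.** The constant term of $E_P$ along $B$ is
$$E^0_P(f,z)=\sum_{w\in W^P}\mathcal M_wf_z,\qquad \mathcal M_wf_z(g)=\int_{U_w(\mathbb A)}f_z(w^{-1}ug)\,du,$$
where $U_w=U\cap w\bar Uw^{-1}$. Leading terms of these series, and their linear combinations, have no cuspidal component outside $B$. Such a form has the following properties.

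- **(E1)** It vanishes if its constant term along $B$ vanishes [MW, I.3.4]. In particular, $E_P$ and $E_P^0$ have poles of the same order.
- **(E2)** It is square-integrable if and only if each of its exponents is $\sum a_k\alpha_k$ with all $\operatorname{Re}a_k<0$ [MW, I.4.11].

**The normalizing factor.** Let $\xi(x)=\xi(1-x)$ be the completed zeta function of $F$, and let $f^0$ be the normalized spherical section. The Gindikin–Karpelevich formula gives
$$\mathcal M_wf^0_z(1)=C_w(z):=\prod_{\beta>0,\ w\beta<0}\frac{\xi(\beta(\chi_z))}{\xi(\beta(\chi_z)+1)}.$$
Define
$$\eta(x)=x(x+1)\xi(x+1),\qquad \omega(x)=\frac{x-1}{x}\,\eta(x),\qquad \Omega(\lambda)=\prod_{\beta>0}\omega(\beta(\lambda)).$$
The function $\eta$ is entire, and its real zeros, if any, lie in $(-1,0)$. Since $\omega(-x)/\omega(x)=\xi(x)/\xi(x+1)$, we have
$$\Omega(\chi_z)\,C_w(z)=\Omega(w\chi_z).\tag{2.1}$$

Decompose $\mathfrak u$ under $\varpi$ and the principal triple into irreducible *strings* $(j,m)$, of $\varpi$-weight $j$ and dimension $2m+1$. Telescoping along each string gives
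$$\Omega(\chi_z)=\mathrm{const}\cdot\prod_{(j,m)}\frac{jz-m-1}{jz+m}\cdot\prod_{\beta>0}\eta(\beta(\chi_z)),\tag{2.2}$$
with a nonzero constant. Let $d=d_P(z_0)$ be the number of strings with $jz_0=m+1$. If $\chi$ is integral, then $\Omega(\chi_z)$ vanishes at $z_0$ to order exactly $d$.

## 3. Representation theory

In this section all groups are taken over $F_\nu$, for a finite place $\nu$ with ring of integers $\mathcal O$ and residue field of order $q$. Let $J\subset K=K_\nu$ be the Iwahori subgroup. The representation $I_{P,\nu}(z_0)$ is generated by its $J$-fixed vectors [Bo, Ca].

Let $\mathcal F$ be the space of $J$-fixed standard sections, that is, of functions on $(P\cap K)\backslash K/J$. The finite Hecke algebra $\mathcal H$ acts on $\mathcal F$. It has a basis of invertible elements $T_w=1_{JwJ}$. Since $JwJ=U(\mathcal O)wJ$, every function $\phi$ on $U\backslash G/J$ satisfies
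$$(T_w\phi)(a)=q^{\ell(w)}\phi(aw)\qquad(a\in T).\tag{3.1}$$

Put $c(x)=(1-q^{-1-x})/(1-q^{-x})$. Let $\mathcal N_w$ be the local operator $\mathcal M_w$ divided by its Gindikin–Karpelevich factor, which is a product of values of $c$. These operators preserve normalized spherical vectors and satisfy $\mathcal N_{ww'}=\mathcal N_w\mathcal N_{w'}$. For $f\in\mathcal F$ define
$$\Phi_f(w)=(\mathcal N_wf_z)(1)\in\mathbb C((t))\qquad(w\in W^P).$$
Thus $\Phi_{f^0}=1$ and $\Phi_f(1)=f(1)$.

**Lemma 3.1.**

1. *Let $s$ be the reflection in a simple root $\beta$. Put $D_s=q^{-1}T_s-1$ and $x=\beta(w\chi_z)$. Then*
$$\Phi_{D_sf}(w)=c(x)\bigl(\Phi_f(sw)-\Phi_f(w)\bigr).\tag{3.2}$$
*If $sw\notin W^P$, then $x=-1$ identically and the right side is read as $0$.*
2. *The characteristic function $f_*$ of $(P\cap K)w_*^{-1}J$ generates $\mathcal F$ over $\mathcal H$. The function $\Phi_{f_*}$ is supported at $w_*$, where its value is $\prod_{\beta\text{ in }\mathfrak u}c(\beta(\chi_z))^{-1}$.*

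*Proof.* (1) Put $\phi=\mathcal N_wf_z$ for generic $z$. By (3.1), the left side is $\phi(s)-\phi(1)$. Consider the subgroup $\mathrm{SL}_2$ attached to $s$.

Suppose $sw\in W^P$, and let $\phi^0$ be the normalized spherical vector. On $\mathrm{SL}_2$, the function $\phi-\phi(1)\phi^0$ is supported in $BsJ$. Hence $\mathcal M_s(\phi-\phi(1)\phi^0)(1)=\phi(s)-\phi(1)$. The same quantity equals $c(x)(\mathcal N_s\phi(1)-\phi(1))$, which proves (3.2).

Otherwise $w^{-1}\beta$ is a simple root of $\mathfrak m$, so $x=-1$ and $\mathrm{SL}_2\subset wMw^{-1}$. The group $U_w$ is then the intersection of $w\bar Nw^{-1}$ with the unipotent radical of $B\cup BsB$, so $\mathrm{SL}_2$ normalizes it. The defining integral shows that $\phi$ is left $\mathrm{SL}_2$-invariant. Thus $\phi(s)=\phi(1)$.

(2) The operator $T_w$ sends the characteristic function of $(P\cap K)J$ to a positive multiple of that of $(P\cap K)w^{-1}J$. As $T_{w_*}$ is invertible, $f_*$ generates $\mathcal F$. The section $f_{*,z}$ is supported on the subset $Pw_*^{-1}U_{w_*}(\mathcal O)$ of the open cell. So $\mathcal M_wf_{*,z}(1)$ is $1$ for $w=w_*$ and $0$ for the other $w\in W^P$. ∎

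## 4. Local part – Results

### 4.1 The slice

Grade $\mathfrak g$ by $\mathfrak g_k=\{v:[\chi,v]=-kv\}$, so that $e_M\in\mathfrak g_1$. Let $L$ be the centralizer of $\chi$ in the dual group. It is connected, has Lie algebra $\mathfrak g_0$, and has an open orbit in $\mathfrak g_1$ [Vi].

Put $\mathfrak b_w=w^{-1}\mathfrak b$. For $\mu=w\chi$, the orbit $\mathcal B_\mu=L\cdot\mathfrak b_w$ depends only on $\mu$ and is a flag variety of $L$. It carries the vector bundle
$$\mathcal E_\mu=\{(v,\mathfrak b')\in\mathfrak g_1\times\mathcal B_\mu: v\in\mathfrak b'\}.$$
Define
$$V=e_M+(\mathfrak g_1\cap\ker\operatorname{ad}\bar e_M),\qquad Z_\mu=\{(v,\mathfrak b')\in\mathcal E_\mu:v\in V\},\qquad Z=\bigsqcup_{\mu\in W\chi}Z_\mu .$$
The projection $p:Z\to V$ is proper and equivariant for the torus $C=\varpi(\mathbb C^\times)$.

A vector killed by $\operatorname{ad}\bar e_M$, of $\varpi$-weight $j$ and $\rho_M$-weight $-m\le0$, has degree $-jz_0-m$. As $z_0>0$, degree $1$ forces $j<0$. Therefore
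$$V\subset e_M+\bar{\mathfrak u}\subset\mathfrak b_{w_*},\quad\text{and $C$ contracts $V$ to $e_M$.}\tag{4.1}$$
In particular, $V\times\{\mathfrak b_{w_*}\}$ is a section of $p$.

**Lemma 4.1.**

1. *$Z$ is smooth. The open $L$-orbit meets $V$ in a nonempty set $V^\circ$, over which $p$ is a submersion.*
2. *The $C$-fixed points of $Z$ are the points $(e_M,\mathfrak b_w)$ with $w\in W^P$.*
3. *For $e\in V^\circ$, the stabilizer $A$ of $e$ in $L$ permutes transitively the connected components of $X_\mu=\{\mathfrak b'\in\mathcal B_\mu:e\in\mathfrak b'\}$.*

*Proof.* (1) By $\mathfrak{sl}_2$-theory, $\mathfrak g_1=[\mathfrak g_0,v]+T_vV$ at $v=e_M$. By contraction, this holds at every $v\in V$. So $L\cdot V$ is open, and $V$ is transverse to the $L$-equivariant maps $\mathcal E_\mu\to\mathfrak g_1$. These maps are submersions over the open orbit.

(2) A fixed point lies over $e_M$, and its Borel subalgebra contains $\varpi$. That subalgebra meets $\mathfrak m$ in a Borel subalgebra containing the regular nilpotent $e_M$, hence in $\mathfrak b\cap\mathfrak m$. The Borel subalgebras with this property are the $\mathfrak b_w$ with $w\in W^P$.

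(3) The variety $L\times^AX_\mu$ is open in the irreducible variety $\mathcal E_\mu$, so it is connected. ∎

From now on fix $e\in V^\circ$, and put $X=p^{-1}(e)=\bigsqcup_\mu X_\mu$.

### 4.2 Equivariant cohomology

We use the standard properties of equivariant cohomology [AF]. Identify $H_C^*(\mathrm{pt})$ with $\mathbb C[t]$, so that a line of $\varpi$-weight $j$ has Euler class $jt$. Put
$$R=H_C^*(Z)\otimes_{\mathbb C[t]}\mathbb C[[t]].$$
By (4.1) and properness, every point of $Z$ flows to one of the finitely many fixed points. So $Z$ is paved by affine Białynicki-Birula cells, and $R$ is free over $\mathbb C[[t]]$. Restriction to the fixed points therefore embeds $R$ as a **subring** of $\mathbb C[[t]]^{W^P}$. Forgetting the action and restricting to $X$ gives a ring homomorphism $R\to H^*(X)$ that kills $t$.

Let $g$ be a function holomorphic near the finite set $W\chi\subset\mathfrak t$. Then $w\mapsto g(w\chi_z)$ is an element $[g]$ of $R$. Indeed, for a weight $g$, the function $g(w\chi_z)-g(w\chi)=t\,g(w\varpi)$ is the Chern class of a homogeneous line bundle. The general case follows by Taylor expansion on each $Z_\mu$. The restriction of $[g]$ to $X_\mu$ comes from $H^*(\mathcal B_\mu)$, so it is $A$-invariant.

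**Lemma 4.2.** *Put*
$$\kappa_\mu(\lambda)=\prod_{\beta>0,\ \beta(\mu)=1}(1-\beta(\lambda))\Big/\prod_{\beta>0,\ \beta(\mu)=0}(-\beta(\lambda)).$$
*For $\Psi\in R$, the sum $\sum_{w\in W^P}\kappa_{w\chi}(w\chi_z)\Psi(w)$ lies in $\mathbb C[[t]]$, and its value at $t=0$ is $\int_X\Psi$.*

*Proof.* The roots of $\mathfrak g/\mathfrak b_w$ are the $-w^{-1}\beta$ with $\beta>0$. Such a root has degree $k=\beta(w\chi)$ and Euler class $k-\beta(w\chi_z)$. This class is nonzero for $k=0,1$, since the roots of $\mathfrak m$ that occur have negative degree.

The degree $0$ part of $\mathfrak g/\mathfrak b'$ is the tangent bundle of $\mathcal B_\mu$. The degree $1$ part is the normal bundle of $Z_\mu$ in $V\times\mathcal B_\mu$. Thus $\kappa_{w\chi}(w\chi_z)$ is the Euler class of $T_{e_M}V$ divided by that of $T_{(e_M,\mathfrak b_w)}Z$. By the localization formula, the sum is
$$p_*\Psi\in H^*_C(V)\otimes_{\mathbb C[t]}\mathbb C[[t]]=\mathbb C[[t]].$$
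Its value at $t=0$ is the ordinary push-forward, which can be computed over the regular value $e$. ∎

### 4.3 Holomorphicity of normalized intertwining operators

**Proposition 4.3.** *At every finite place, $\Phi$ is an isomorphism $\mathcal F\otimes\mathbb C[[t]]\to R$. Write $\bar f=\Phi_f|_X$. For each $h\in\mathcal H$ there is an $A$-equivariant endomorphism $\tilde h$ of $H^*(X)$ with $\overline{hf}=\tilde h\bar f$ for all $f\in\mathcal F$.*

*Proof.* **Step 1: the operators (3.2) preserve $R$.** We work on one $Z_\mu$ at a time, and regard a function of $x$ as a function on $\mathfrak t$ through $x=\beta(\lambda)$. On the real line, $c$ has a simple pole at $0$, no other pole, and a zero at $-1$. For $\mathfrak b'\in\mathcal B_\mu$, let $\mathfrak p'\supset\mathfrak b'$ be the minimal parabolic subalgebra of type $\beta$.

- *Case $\beta(\mu)=0$.* Here $\mathfrak g_1\cap\mathfrak b'=\mathfrak g_1\cap\mathfrak p'$. So $r(v,\mathfrak b')=(v,\mathfrak p')$ is a $\mathbb P^1$-bundle over its image, and $r^*r_*\Psi(w)=(\Psi(sw)-\Psi(w))/x$. Hence
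$$D_s\Psi=[xc(x)]\,r^*r_*\Psi.$$

- *Case $\beta(\mu)\ne0,-1$.* Exactly one other Borel subalgebra $\mathfrak b''\subset\mathfrak p'$ contains $\chi$. The line $\mathfrak b'/(\mathfrak b'\cap\mathfrak b'')$ has degree $-\beta(\mu)\neq1$, so $\mathfrak g_1\cap\mathfrak b'\subset\mathfrak b''$. Thus $\sigma(v,\mathfrak b')=(v,\mathfrak b'')$ maps $Z_\mu$ to $Z_{s\mu}$, and
$$D_s\Psi=[c(x)](\sigma^*\Psi-\Psi).$$

- *Case $\beta(\mu)=-1$.* The previous case gives $\sigma:Z_{s\mu}\to Z_\mu$. It embeds $Z_{s\mu}$ as a smooth divisor with normal bundle $\mathfrak b'/(\mathfrak b'\cap\mathfrak b'')$, of Euler class $x+1$. So $\sigma_*\Psi(w)=(x+1)\Psi(sw)$, read as $0$ if $sw\notin W^P$. Hence
$$D_s\Psi=[c(x)/(x+1)]\,\sigma_*\Psi-[c(x)]\Psi.$$

The maps $r$ and $\sigma$ are restrictions of $L$-equivariant maps over $\mathfrak g_1$, between varieties that are smooth over the open orbit. So these three formulas commute with restriction to $X$, where they define $A$-equivariant operators. As the $D_s$ generate $\mathcal H$, this provides the operators $\tilde h$.

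**Step 2: $\Phi(\mathcal F)\subset R$.** The section $V\times\{\mathfrak b_{w_*}\}$ has codimension
$$k=\dim(\mathfrak g/\mathfrak b_{w_*})_0-\dim(\mathfrak g/\mathfrak b_{w_*})_1=\dim\mathfrak u_0-\dim\mathfrak u_1$$
in $Z_{w_*\chi}$. Its class is a nonzero multiple of $t^k$ at $w_*$ and is zero at the other fixed points. By Lemma 3.1(2), $\Phi_{f_*}$ is also supported at $w_*$ and has order $k$ there. So $\Phi_{f_*}\in R$. Since $f_*$ generates $\mathcal F$, Step 1 gives $\Phi(\mathcal F)\subset R$.

**Step 3: $\Phi$ is bijective.** By (3.1), every $f\in\mathcal F\otimes\mathbb C((t))$ satisfies $f(w)=q^{-\ell(w)}\Phi_{T_wf}(1)$. Together with (3.2), this shows that $\Phi$ is injective over $\mathbb C((t))$. By dimension, it is then onto $\mathbb C((t))^{W^P}$. If $\Phi_f\in R$, the same formula and Step 1 show that every $f(w)$ lies in $\mathbb C[[t]]$. ∎

### 4.4 A special vector

Put $Y=X_{w_*\chi}$. Let $n$ be the number of its connected components, and let $Y_1$ be the component containing $\mathfrak b_{w_*}$. Define
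$$y=n\cdot1_{Y_1}-1_Y\in H^0(X).$$

**Lemma 4.4.** *At every finite place there is $f'\in\mathcal F$ with $\overline{f'}=y$.*

*Proof.* Let $Z'$ be the component of $Z$ containing the section $V\times\{\mathfrak b_{w_*}\}$. Over $V^\circ$, the map $Z'\to V$ is a proper submersion, hence a fibre bundle. This bundle has a section. Its total space is connected, being Zariski open in the smooth connected variety $Z'$. Its fibres are therefore connected, so $Z'\cap X=Y_1$.

Thus $y$ is the restriction of $n\cdot1_{Z'}-1_{Z_{w_*\chi}}\in R$. By Proposition 4.3, this class is congruent modulo $tR$ to $\Phi_{f'}$ for some $f'\in\mathcal F$. ∎

## 5. Global results

### 5.1 The constant term

Call $f=\otimes f_\nu$ an *Iwahori section* if $f_\nu\in\mathcal F_\nu$ for $\nu$ in a finite set $S$ of finite places, and $f_\nu=f_\nu^0$ elsewhere. For $a\in T(\mathbb A)$ we then have
$$E^0_P(f,z,a)=\sum_{w\in W^P}C_w(z)\,a^{\rho+w\chi_z}\prod_{\nu\in S}\Phi_{f_\nu}(w).\tag{5.1}$$
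Recall that $G(F_\nu)=\bigcup_wB(F_\nu)wJ_\nu$. By (3.1), every other value of $E_P^0(f,z)$ is a constant multiple of a value (5.1), with each $f_\nu$ replaced by some $T_{w_\nu}f_\nu$. So it suffices to study (5.1).

Near each $\mu\in W\chi$ define
$$u_a(\lambda)=a^{\rho+\lambda}\,\Omega(\lambda)/\kappa_\mu(\lambda).$$
This function is holomorphic at $\mu$. It is nonzero there if $\chi$ is integral.

**Proposition 5.1.** *For an Iwahori section $f$, the function $\Omega(\chi_z)E^0_P(f,z,a)$ is holomorphic at $z_0$, with value*
$$\int_X[u_a]\prod_{\nu\in S}\bar f_\nu .\tag{5.2}$$

*Proof.* By Proposition 4.3, $\Psi=[u_a]\prod_{\nu\in S}\Phi_{f_\nu}$ lies in the ring $R$. By (2.1) and (5.1), our function is the sum in Lemma 4.2. ∎

The contribution of $X_\mu$ to (5.2) is $a^{\rho+\mu}$ times a polynomial in $\log|a|$. It is thus the part with exponent $\mu$.

### 5.2 The poles of $E_P$

**Proposition 5.2.**

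1. *For every standard section $f$, the function $t^dE_P(f,z)$ is holomorphic at $z_0$. Denote its value by $\Lambda f$.*
2. *If $\chi$ is integral, then $\int_Y[u_a]$ is not identically zero in $a$, and $\Lambda f^0\ne0$.*
3. *For two pairs $(P,z_0)$ in the same row of Table 2, the forms $\Lambda f^0$ agree up to a nonzero scalar.*

*Proof.* **Integral $\chi$.** For Iwahori sections, (1) follows from Proposition 5.1, (2.2) and (E1). Translates of these sections span $I_P(z_0)$. For a compact open subgroup $K'$, choose $K'$-averages of such translates that form a basis of $I_P(z_0)^{K'}$. They remain a basis for $z$ near $z_0$. Every $K'$-fixed standard section is a combination of them with holomorphic coefficients, and (1) follows.

For (2), put $\mu=w_*\chi$ and $k=\dim Y$. The degree $k$ part of the polynomial $a^{-\rho-\mu}\int_Y[u_a]$ in $H=\log|a|$ is
$$\frac{u_1(\mu)}{k!}\int_Yc_1(H)^k.$$
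Here $c_1$ is the linear extension of the Chern class map on weights. This is nonzero when $H$ is ample, since $Y$ is nonempty and projective.

For (3), the integral $\int_X[u_a]$ depends only on the conjugacy class of $(\chi,e)$. As $e$ lies in the open orbit, it depends only on $W\chi$. Now apply (E1).

**Non-integral $\chi$.** The only new issue is that $\xi$ may have real zeros. We first show that they do not occur in the denominator of $C_w$.

The roots occurring in $C_w$ are those of $\mathfrak u/(\mathfrak u\cap\mathfrak b_w)$. For $k>0$, the operator $\operatorname{ad}e_M$ maps the $(\varpi,\rho_M)$-weight space $(j,k-1)$ onto the weight space $(j,k)$. This holds in $\mathfrak u$, and hence in the quotient. So every denominator $\xi(jz-k+1)$ with $k>0$ cancels against a numerator. The remaining denominators have argument greater than $1$ at $z_0$.

Now replace $\xi$ by $\xi+\varepsilon$ in $C_w$ and $\Omega$. The Laurent coefficients of the right side of (5.1) are then continuous at $\varepsilon=0$. Proposition 5.1 still applies to that sum, since it uses only the poles and the functional equation of $\xi$. For small $\varepsilon\ne0$, no factor $\eta(\beta(\chi))$ in (2.2) vanishes, so the pole has order at most $d$. Letting $\varepsilon\to0$ proves (1) for Iwahori sections, and then for all sections as before.

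The only non-integral row of Table 2 consists of $(P_1,\frac12)$ and $(P_2,1)$. For each of these, Table 1 shows that exactly one positive root has $\beta(\chi)\in(-1,0)$, and that its value is $-\frac12$. So the ratio of the two leading coefficients of (2.2) has a finite nonzero limit as $\varepsilon\to0$. This proves (3). ∎

**Lemma 5.3.** *Take finitely many distinct pairs $(Q_k,z_k)$ with $z_k>0$ and $d_{Q_k}(z_k)=0$, and nonzero standard sections $f_k$. If there is at least one pair, then $\sum_kE_{Q_k}(f_k,z_k)$ is not square-integrable. In particular, it is nonzero.*

*Proof.* Write $\chi_k=\tau_k-\rho_k$, where $\tau_k=z_k\varpi_{Q_k}$ and $\rho_k$ is the half sum for the Levi subgroup. Choose a $W$-invariant inner product, and number the pairs so that $|\tau_1|$ is maximal. For $w\in W^{Q_k}$, the vector $w\rho_k$ is a half sum of positive roots of $G$. Hence
$$(w\chi_k,\tau_1)\le(w\tau_k,\tau_1)\le|\tau_1|^2=(\chi_1,\tau_1).$$
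Equality forces $w\tau_k=\tau_1$. As both $\tau_k$ and $\tau_1$ are dominant, it follows that $k=1$ and $w=1$.

So the part of the constant term with exponent $\chi_1$ is $f_{1,z_1}\neq0$. Since $(\chi_1,\tau_1)>0$, criterion (E2) fails. ∎

By Table 2, the only non-integral point with $d>0$ is $(P_2,1)$. Proposition 5.2 and Lemma 5.3 therefore show that $\Lambda\ne0$ in every case. **Thus the pole has order exactly $d$, and $\Lambda=\Lambda_P(z_0)$.** Table 1 gives the orders stated in Theorem 1.2.

### 5.3 Square-integrability of the image of the leading term

In §5.3 and §5.4, $(P,z_0)$ is one of the four pairs in Theorem 1.2. Then $\chi$ is integral, and $\dim\mathfrak g_0=\dim\mathfrak g_1$ by Lemma A.1. In particular, $A$ is finite.

**Proposition 5.4.** *The image of $\Lambda$ is square-integrable.*

*Proof.* Iwahori sections generate $I_P(z_0)$. By (5.2) and (E2), it suffices to show that if $X_\mu\ne\emptyset$ and $\mu=\sum a_k\alpha_k$, then every $a_k<0$.

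The map $\operatorname{ad}e:\mathfrak g_0\to\mathfrak g_1$ is onto, hence bijective. By Killing duality, so is $\operatorname{ad}e:\mathfrak g_{-1}\to\mathfrak g_0$. Therefore $e$ belongs to an $\mathfrak{sl}_2$-triple with neutral element $-2\chi$.

Take $\mathfrak b'\in X_\mu$. The $\mathfrak b'$-stable line in the $k$-th fundamental representation of $\mathfrak g$ is killed by $e$, and $-2\chi$ acts on it by $-2a_k$. So $a_k\le0$.

If $a_k=0$, the whole triple kills this line. It then lies in a proper parabolic subalgebra, hence in a proper Levi subalgebra. The centre of that Levi subalgebra is a nonzero subspace of $\mathfrak g_0$ killed by $\operatorname{ad}e$, a contradiction. ∎

### 5.4 The image of $\Lambda_P(z_0)$

The image is admissible and unitary, hence semisimple. So $\Lambda$ factors through the tensor product of the local quotients in Theorem 1.1. Every $\Lambda f$ is also a $K_\infty$-fixed eigenvector of the archimedean spherical Hecke algebra. Being square-integrable, it generates the irreducible spherical constituent at infinity, unless it is zero.

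For $(P_2,\frac52)$, the weight $\chi$ is conjugate to $\rho$. All the spherical constituents are then trivial, which proves Theorem 1.2(1).

**Proposition 5.5.** *Let $(P_i,z_0)\in\mathcal P$. Then $\pi^{S,i}$ occurs in the image of $\Lambda$ if and only if*
$$b(S):=(n-1)^{|S|}+(n-1)(-1)^{|S|}\neq0 .$$

*Proof.* Let $f^S$ be the Iwahori section with component $f'_\nu$ from Lemma 4.4 for $\nu\in S$, and $f^0_\nu$ elsewhere. We claim that $\Lambda f^S\ne0$ exactly when $b(S)\ne0$. For $S=\emptyset$, this is Proposition 5.2(2).

Let $S\neq\emptyset$. The class $y$ equals $n-1$ on one component of $Y$, equals $-1$ on the other $n-1$, and vanishes off $Y$. The group $A$ permutes these components transitively and fixes $[u_a]$. Hence (5.2) equals
$$\int_X[u_a]\,y^{|S|}=\frac{b(S)}n\int_Y[u_a].$$
By Proposition 5.2(2), $\Lambda f^S\neq0$ whenever $b(S)\ne0$.

Suppose $b(S)=0$. By Lemma A.1, $n$ is $2$ or $4$. So either $|S|=1$, or $n=2$ and $|S|$ is odd. By §5.1 and Proposition 4.3, every value of the constant term of $\Lambda f^S$ is a multiple of
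$$\int_X[u_a]\prod_{\nu\in S}\tilde h_\nu y\qquad(h_\nu\in\mathcal H_\nu).$$
This is the value of an $A$-invariant linear form on $y^{\otimes|S|}$. If $|S|=1$, it vanishes because the $A$-average of $y$ is zero. If $n=2$ and $|S|$ is odd, it vanishes because an element of $A$ sends $y$ to $-y$. By (E1), the claim follows.

Now $\Lambda$ factors through the sum of the finite parts of the $\pi^{S,i}$. These are irreducible and pairwise non-isomorphic, so the kernel there is the sum of some of them. It does not include the one with $S=\emptyset$.

Let $(v_1,v_2)$ be the image of $f'_\nu$ in $\pi^i_{1,\nu}\oplus\pi^i_{2,\nu}$. Since $\Lambda f^{\{\nu\}}=0$, we have $v_1=0$. Since $\Lambda f^{\{\nu,\nu'\}}\ne0$ for $\nu'\neq\nu$, we have $v_2\ne0$. Thus $f^S$ maps to a nonzero vector of $\pi^{S,i}$, and the claim gives the proposition. ∎

For $P_1$ and $P_4$ we have $n=2$, so $b(S)=1+(-1)^{|S|}$. For $P_3$ we have $n=4$, so $b(S)=3^{|S|}+3(-1)^{|S|}$, which vanishes only for $|S|=1$. This proves parts (2)–(4) of Theorem 1.2.

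**Remark.** The ratio of the two values of $y$ on $Y$ is $-1$ or $-3$. These agree with the scalars by which intertwining operators act on $\pi^i_{2,\nu}$ at the exponent $w_*\chi$ in [H2].

### 5.5 The remaining points

Consider any other pair with $d>0$. It lies in the last column of Table 2. By Theorem 1.1, $f^0$ generates $I_P(z_0)$. By Proposition 5.2(3), the image of $\Lambda_P(z_0)$ is therefore contained in the image at the representative of its row. That representative is one of our four pairs or has $d=0$.

So every sum of leading terms can be written as $\phi_1+\phi_2$. Here $\phi_1$ lies in the sum of the four square-integrable images, and $\phi_2$ is a sum of values at distinct points with $d=0$. If $\phi_1+\phi_2$ is square-integrable, so is $\phi_2$, and Lemma 5.3 gives $\phi_2=0$. Hence
$$L^2_{deg}(G,K_\infty)=\mathrm{Triv}+\Sigma_1+\Sigma_3+\Sigma_4.$$
The four summands have distinct Satake parameters by Table 2. So the sum is direct and multiplicity free. This completes the proof of Theorem 1.2. ∎

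## Appendix A. Root information

Write $k_1k_2k_3k_4$ for $\sum k_i\alpha_i^\vee$. In order of height, the positive roots of $\mathfrak g$ are

1000, 0100, 0010, 0001; 1100, 0110, 0011; 1110, 0210, 0111; 1210, 1111, 0211; 2210, 1211, 0221; 2211, 1221; 2221, 1321; 2321; 2421; 2431; 2432.

For $P=P_i$ we have $\rho_M=\rho-r_i\varpi_i$, where $(r_1,r_2,r_3,r_4)=(4,\frac52,\frac72,\frac{11}2)$. So a root has $\varpi$-weight $k_i$ and $\rho_M$-weight $\operatorname{ht}\beta-r_ik_i$. Sorting the list by these weights gives Table 1.

**Table 1.** The strings, and the numbers $(m+1)/j$. Each $z_0$ is listed $d_P(z_0)$ times.

| $P$ | strings $(j,m)$ | $(m+1)/j$ |
|---|---|---|
| $P_1$ | $(1,3),(1,0),(2,3)$ | $4,\ 1,\ 2$ |
| $P_2$ | $(1,\frac32),(1,\frac12),(2,2),(2,1),(2,0),(3,\frac12),(4,1)$ | $\frac52,\ \frac32,\ \frac32,\ 1,\ \frac12,\ \frac12,\ \frac12$ |
| $P_3$ | $(1,\frac52),(1,\frac32),(1,\frac12),(2,2),(2,0),(3,\frac12)$ | $\frac72,\ \frac52,\ \frac32,\ \frac32,\ \frac12,\ \frac12$ |
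| $P_4$ | $(1,\frac92),(1,\frac32),(2,0)$ | $\frac{11}2,\ \frac52,\ \frac12$ |

The longest element of $W$ is $-1$. Hence $\lambda:=z_0\varpi+\rho_M$ equals $-w_*\chi$ and is conjugate to $\chi$. In the basis of fundamental weights, $\lambda$ has $i$-th coordinate $1+z_0-r_i$ and all other coordinates $1$. The $k$-th simple reflection is $\lambda\mapsto\lambda-\lambda_k\alpha_k$, where
$$\alpha_1=[2,-1,0,0],\quad\alpha_2=[-1,2,-2,0],\quad\alpha_3=[0,-1,2,-1],\quad\alpha_4=[0,0,-1,2].$$
Reflecting at negative coordinates until none is left gives Table 2.

**Table 2.** The fourteen poles, grouped by the orbit $W\chi$. The last two representatives have $d=0$.

| dominant conjugate | representative | other poles |
|---|---|---|
| $[1,1,1,1]$ | $(P_2,\frac52)$ | $(P_1,4),\ (P_3,\frac72),\ (P_4,\frac{11}2)$ |
| $[1,0,1,1]$ | $(P_4,\frac52)$ | $(P_1,2),\ (P_2,\frac32)$ |
| $[1,0,1,0]$ | $(P_1,1)$ | $(P_3,\frac32),\ (P_4,\frac12)$ |
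| $[0,0,1,0]$ | $(P_3,\frac12)$ | $(P_2,\frac12)$ |
| $[1,1,0,1]$ | $(P_4,\frac72)$ | $(P_3,\frac52)$ |
| $[\frac12,\frac12,0,1]$ | $(P_1,\frac12)$ | $(P_2,1)$ |

**Lemma A.1.** *For the four pairs in Theorem 1.2, $\dim\mathfrak g_0=\dim\mathfrak g_1$. For $(P_4,\frac52)$, $(P_1,1)$ and $(P_3,\frac12)$, the variety $Y$ has $2$, $2$ and $4$ connected components respectively.*

*Proof.* Conjugate by $w_*$. Then $\mathfrak b_{w_*}$ becomes $\mathfrak b$, and a root $\beta$ has degree $\beta(\lambda)$. For $(P_2,\frac52)$ we have $\lambda=\rho$, and both dimensions are $4$.

In the other three cases $\lambda=\rho-3\varpi_i$, so the degree is $\operatorname{ht}\beta-3k_i$. The positive roots of degrees $-1,0,1$ are as follows.

| | degree $-1$ | degree $0$ | degree $1$ | $\dim\mathfrak g_0=\dim\mathfrak g_1$ |
|---|---|---|---|---|
| $P_4$ | 0011 | 0111 | 1000, 0100, 0010, 1111, 0211 | 6 |
| $P_1$ | 1100, 2210 | 1110, 2211 | 0100, 0010, 0001, 1210, 1111, 2221 | 8 |
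| $P_3$ | 0110, 0011, 0221 | 1110, 0111, 1221, 0210 | 1000, 0100, 0001, 1210, 1111, 0211, 2221, 1321, 2431 | 12 |

The variety $Y$ consists of the points $g\mathfrak b$, with $g\in L$, such that $g^{-1}e$ has zero coordinate along each negative root of $\mathfrak g_1$. In each case, these negative roots lie in one irreducible $L$-summand of $\mathfrak g_1$, whose lowest weight we call $\theta$. All points of the open orbit give isomorphic varieties $Y$, so we may take the component of $e$ in this summand to be generic.

- **$P_4$.** Here $L$ has type $A_1$, with root $\gamma=0111$. The only negative root is $\theta=-0011$, and $\langle\theta,\gamma^\vee\rangle=-2$. The summand is the space of binary quadratic forms, and $Y$ is the zero set of a generic form in $\mathbb P^1$. It has two points.

- **$P_1$.** Here $L$ has type $A_1\times A_1$, with roots $\gamma=1110$ and $\delta=2211$. The weight $\theta=-2210$ pairs to $-2,-1$ with $\gamma^\vee,\delta^\vee$. So the summand consists of pencils of binary quadratic forms. The negative roots are $\theta$ and $\theta+\gamma$. Thus a point of $Y$ is a member of the pencil together with a double zero of it. The discriminant is quadratic on the pencil, so $Y$ has two points.

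- **$P_3$.** Here $L$ has type $A_2\times A_1$, with simple roots $\gamma=0111$, $\gamma'=1110$ and $\delta=0210$. The weight $\theta=-0221$ pairs to $-2,0,-1$ with their coroots. So $\mathfrak g_1$ consists of pencils of plane conics. A point of the flag variety of $L$ is a point of $\mathbb P^2$, a line through it, and a member of the pencil.

  The negative roots are $\theta$, $\theta+\delta$ and $\theta+\gamma$. The first two conditions say that the point is a base point of the pencil. The third says that the line is tangent there to the chosen member. A generic pencil has four base points, and all its members are smooth at them. So $Y$ is a disjoint union of four copies of $\mathbb P^1$. ∎
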